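\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Beta}{\mathrm{Beta}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Depth profile of closed linear $\lambda$-terms:\\
       exact formula and a short proof of the two-scale limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Draw a closed linear $\lambda$-term of size $n$ uniformly at random, and write $D_n$ and $K_n$ for the depths of a random node and of a random leaf. Bodini recently approximated both laws, uniformly in the depth, by means of a parabolic cylinder function $g$. We give a short self-contained proof of his theorem, which also lowers the error from $O(n^{-1/16})$ to $O(n^{-1/2})$: with $y=(d-n/2)/\sqrt n$,
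\[
n^{3/4}\,\mathbb P(D_n=d)=g(y)+O(n^{-1/2}),\qquad
n^{3/4}\,\mathbb P(K_n=d)=\tfrac{3d}{n}\,g(y)+O(n^{-1/2}).
\]
Counting the children of the nodes on one level gives a linear recurrence for the profile. We solve it exactly and estimate the solution by one contour integral. The local limits in the bulk, the Beta limit laws and the mass beyond $n/2$ follow in a few lines each.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Random linear $\lambda$-terms.}
A $\lambda$-term is linear when each abstraction binds exactly one occurrence of a variable. Closed linear terms were enumerated by Bodini, Gardy and Jacquot~\cite{BGJ13}, and they encode rooted trivalent maps of arbitrary genus~\cite{BGJ13,Z16}. Their number grows factorially, so their generating functions diverge. Limit laws are nevertheless known for several counts of subterms~\cite{BSZ}, as they are for parameters of general rooted maps~\cite{BCDH18}.

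The depth profile was determined by Bodini~\cite{B26}. Let $D_n$ and $K_n$ denote the depths of a uniformly chosen node and leaf in a uniformly chosen closed term with $n$ nodes. He showed that $D_n/n$ and $K_n/n$ have limit densities on $]0,\frac12[$ which blow up at $\frac12$. His main theorem~\cite[Theorems~5.2 and~5.3]{B26} is an approximation valid at all depths, including the window of width $\sqrt n$ around $n/2$ where the blow-up is resolved. It involves the function
\begin{equation}\label{eq:g}
g(y)=\int_0^\infty e^{-2(y+s)^2}\,\frac{ds}{\sqrt{\pi s}}=2^{-1/2}e^{-y^2}D_{-1/2}(2y).
\end{equation}

\paragraph{The question.}
The proof in~\cite{B26}, the only one we know of, decomposes a term at its root. The resulting recurrence contains a convolution, which is controlled by an inequality whose first thirty cases are checked by computation. The profile is then written as an expectation along a weighted Markov chain. Solutions of the heat equation are used to bound negative moments of the size at which the chain stops, and to show that $g$ nearly solves the recurrence. Leaves need a second chain. The limit laws, the bulk estimates and the tail beyond the window each have a further argument of their own. We ask whether the profile can be computed directly instead.

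\paragraph{Main results.}
It can: the generating function of the nodes at a given depth is a quotient of two explicit series (Theorem~\ref{thm:exact}). Let $\mathsf N_n(d)$ and $\mathsf F_n(d)$ be the expected numbers of nodes and of leaves at depth $d$, and let $y=(d-n/2)/\sqrt n$. We obtain the following statements.
\begin{enumerate}
\item \emph{Uniform approximation} (Theorem~\ref{thm:main}). The differences $\mathsf N_n(d)-n^{1/4}g(y)$ and $\mathsf F_n(d)-\frac dn\,n^{1/4}g(y)$ are both
\[
O\bigl(n^{-1/4}(1+|y|)^{-3/2}\bigr).
\]
The corresponding bounds in~\cite{B26} are $O(n^{3/16}(1+|y|)^{-7/8})$ and $O(n^{3/16})$.
\item \emph{Consequences} (Corollaries~\ref{cor:mass}, \ref{cor:bulk} and~\ref{cor:law}). This one estimate implies the other three limit theorems on depths in~\cite{B26}: the mass beyond $n/2$, the local limits in the bulk (now with error $O(1/n)$), and the limit laws with their moments.
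\end{enumerate}
The first item also settles two questions left open in~\cite[Section~6]{B26}, namely the rate $n^{-1/2}$ observed numerically there, and a uniform estimate for leaves that stays accurate in the bulk.

\paragraph{Methods.}
We decompose by levels. Nodes, leaves and abstractions at a given depth can all be counted through terms with one free variable. For nodes this is the grafting bijection of~\cite[Theorem~2.4]{B26}, a relative of R\'emy's insertion~\cite{Remy}. For leaves and abstractions we erase a binder. Counting children then gives a recurrence with no convolution, and its solution is verified by differentiating one Laurent series.

The other ingredients are classical in spirit. Multiplying by a divergent series to reach a closed form is the device used in~\cite{BCDH18} for the root edges of a map, where it also produces central binomial coefficients and a Beta law. We undo the multiplication by keeping the extreme terms of a convolution, as in Bender's method~\cite{Bender}. Our integral has a saddle point near a branch point, the situation in which Bleistein~\cite{Bleistein} obtained parabolic cylinder functions. No result of these papers is assumed below.

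\paragraph{Organisation.}
The exact formula is derived in Section~\ref{sec:exact} and the uniform approximation in Section~\ref{sec:edge}. Section~\ref{sec:bulk} deduces the statements at scale $n$, and Section~\ref{sec:conclusion} lists what remains open.

\section{The model and an exact formula}
\label{sec:exact}

\begin{definition}
A \emph{linear $\lambda$-term}, or \emph{term}, is a rooted plane tree made of binary nodes (\emph{applications}), unary nodes (\emph{abstractions}) and leaves, together with an injection that sends each abstraction to a leaf below it, which it \emph{binds}. The remaining leaves are \emph{free}, and a term without free leaves is \emph{closed}. The \emph{size} is the number of nodes, leaves included, and the root has depth $0$.
\end{definition}

A closed term with $m$ abstractions has $m$ leaves and $m-1$ applications. Its size is therefore
\[
n=3m-1,
\]
and $n$ and $m$ are related in this way throughout. In particular $\mathsf N_n(d)=n\,\mathbb P(D_n=d)$ and $\mathsf F_n(d)=m\,\mathbb P(K_n=d)$.

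Let $Q_{m,k}$ be the number of terms with $m$ abstractions and exactly one free leaf, this leaf having depth $k$. Such a term has $2m$ internal nodes. Hence $Q_{m,k}=0$ unless $0\le k\le 2m$, and $Q_{m,0}=\mathbf 1_{m=0}$.

\begin{lemma}
\label{lem:count}
Let $m\ge1$ and $d\ge0$. Taken together, the closed terms with $m$ abstractions have, at depth $d$,
\[
\tfrac12Q_{m,d+1}\ \text{ nodes},\qquad d\,Q_{m-1,d-1}\ \text{ leaves},\qquad \sum_{k\ge d}Q_{m-1,k}\ \text{ abstractions}.
\]
\end{lemma}

\begin{proof}
In a term counted by $Q_{m,d+1}$, the parent of the free leaf is an application, because a unary parent would have nothing to bind. Delete the leaf and let its sibling take the place of the parent. The result is a closed term with a marked node at depth $d$. Each such marked term arises exactly twice, as the deleted leaf may be a left or a right child. This gives the first count.

Now fix $0\le j\le k$. Consider a closed term with $m$ abstractions, one of which is marked, has depth $j$, and binds a leaf of depth $k+1$. Erasing this abstraction frees the leaf and leaves a term counted by $Q_{m-1,k}$. This is a bijection: to invert it, insert a binder for the free leaf just above the node of depth $j$ on the path from the root to that leaf. Summing over $0\le j\le k$ with $k=d-1$ counts the leaves at depth $d$. Summing over $k\ge j$ with $j=d$ counts the abstractions.
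\end{proof}

\begin{proposition}
For $m\ge1$ and $d\ge0$,
\begin{equation}\label{eq:rec}
2Q_{m,d+1}-Q_{m,d+2}=4d\,Q_{m-1,d-1}+2\sum_{k\ge d}Q_{m-1,k}.
\end{equation}
\end{proposition}

\begin{proof}
If level $d$ has $v$ nodes, among which $\ell$ leaves and $\lambda$ abstractions, then level $d+1$ has $2v-2\ell-\lambda$ nodes. Sum over all closed terms and apply Lemma~\ref{lem:count}.
\end{proof}

For $m=1,2,3$ the rows $(Q_{m,1},\dots,Q_{m,2m})$ are $(2,2)$, $(10,12,16,12)$ and $(120,140,180,200,200,120)$. Halving the first entries recovers the numbers $1,5,60$ of closed terms. To solve~\eqref{eq:rec}, put
\[
\kappa_m=\sqrt{\tfrac32}\;3^m\,(2m-1)!!,\qquad
p_m(k)=[t^{2m-k}]\;(1-t)^{-1/2}\Bigl(\frac2{3-t}\Bigr)^{m+1/2},
\]
with $(-1)!!=1$, so that $\kappa_0p_0(0)=1$. The coefficients of $(1-t)^{-1/2}$ lie in $[0,1]$, and the second factor has positive coefficients of sum $1$. Hence $0\le p_m(k)\le1$.

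\begin{theorem}[Exact formula]
\label{thm:exact}
For $m,k\ge0$,
\begin{equation}\label{eq:exact}
\kappa_m\,p_m(k)=\sum_{j=0}^m\kappa_j\,p_j(0)\,Q_{m-j,k}.
\end{equation}
In other words, $\sum_mQ_{m,k}x^m=\sum_m\kappa_mp_m(k)x^m\big/\sum_m\kappa_mp_m(0)x^m$ as formal power series.
\end{theorem}

\begin{proof}
The two sides of~\eqref{eq:exact} agree for $k=0$ and vanish for $k>2m$. It is enough to show that both satisfy~\eqref{eq:rec}, since this recurrence determines the entries $k=2m,2m-1,\dots,1$ of row $m$ from row $m-1$. The right side satisfies it by linearity, its term $j=m$ being zero for $k\ge1$.

For the left side, let $W_m(t)=t^{-2m-1}\bigl(\frac2{3-t}\bigr)^{m+1/2}$. Then
\[
p_m(k)=[t^{-1}]\;t^k(1-t)^{-1/2}\,W_m,\qquad W_{m-1}'=-\tfrac34(2m-1)(2t-t^2)\,W_m .
\]
The derivative of the Laurent series $t^d(1-t)^{-1/2}W_{m-1}$ has no term in $t^{-1}$. By the product rule, this reads
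\[
d\,p_{m-1}(d-1)+\tfrac12\sum_{k\ge d}p_{m-1}(k)-\tfrac34(2m-1)\bigl(2p_m(d+1)-p_m(d+2)\bigr)=0 .
\]
Multiplying by $4\kappa_{m-1}$ and using $\kappa_m=3(2m-1)\kappa_{m-1}$ gives~\eqref{eq:rec}.
\end{proof}

\begin{remark}[Origin of the formula]
The series $L(z,u)$ of all terms, by size and free leaves, solves the Riccati equation $L=zu+zL^2+z\partial_uL$~\cite{BSZ}. The usual substitution $L=\partial_u\phi/\phi$ makes $\phi$ an exponential times an Airy function; see~\cite{B26n} for a related reduction. The operator $z(2L+\partial_u)$, which adds one to the depth~\cite[Section~2]{B26}, becomes $f\mapsto z\phi^{-2}\partial_u(\phi^2f)$. We found the numbers $\kappa_mp_m(k)$ by formally expanding an integral representation of $\phi^2$, of the kind given in~\cite{Reid}. None of this is needed for the proof.
\end{remark}

\section{The edge window}
\label{sec:edge}

\subsection{Results and discussion}

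For an integer $0\le d\le n$, a range that contains every possible depth, we write
\[
\xi=d-\frac n2,\qquad y=\frac\xi{\sqrt n},\qquad \rho=\sqrt n+|\xi|=\sqrt n\,(1+|y|)\le2n .
\]

\begin{theorem}[Uniform approximation of both profiles]
\label{thm:main}
There is a constant $C$ such that, for all sizes $n\equiv2\pmod3$ and all $0\le d\le n$,
\[
\bigl|\mathsf N_n(d)-n^{1/4}g(y)\bigr|+\Bigl|\mathsf F_n(d)-\frac dn\,n^{1/4}g(y)\Bigr|\le C\,n^{-1/4}(1+|y|)^{-3/2}.
\]
In particular $n^{3/4}\,\mathbb P(D_n=d)-g(y)$ and $n^{3/4}\,\mathbb P(K_n=d)-\frac{3d}n\,g(y)$ are $O(n^{-1/2})$, uniformly in~$d$.
\end{theorem}

\begin{corollary}[Mass beyond $n/2$]
\label{cor:mass}
For each $A\ge0$,
\begin{align*}
n^{1/4}\,\mathbb P\bigl(D_n>\tfrac n2+A\sqrt n\bigr)&=\int_A^\infty g+O(n^{-1/2}),\\
n^{1/4}\,\mathbb P\bigl(K_n>\tfrac n2+A\sqrt n\bigr)&=\frac32\int_A^\infty g+O(n^{-1/2}),
\end{align*}
and $c:=\int_0^\infty g=\Gamma(3/4)/(2^{3/4}\sqrt\pi)$. Thus each of $(D_n-\frac n2)/\sqrt n$ and $(K_n-\frac n2)/\sqrt n$, conditioned to be positive, has a limit law with density $g/c$ on $]0,\infty[$.
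\end{corollary}

\paragraph{Why $g$ appears (heuristic).}
The factor $(2/(3-t))^{m+1/2}$ is the generating function of a negative binomial variable $X$. So $p_m(d+1)$ is the mean of $[t^j](1-t)^{-1/2}\approx(\pi j)^{-1/2}\mathbf 1_{j>0}$ at the random index $j=2m-1-X-d$. This index is nearly Gaussian, with mean $\frac n2-d+O(1)$ and variance $\frac n4+O(1)$. An inverse square root smoothed by a Gaussian is exactly~\eqref{eq:g}, and the smoothing is only felt when $d$ is within $O(\sqrt n)$ of $n/2$.

\subsection{Asymptotic tools}

From now on $n$ is large and all error terms are uniform in $d$. We first record the behaviour of $g$ at $-\infty$ (compare~\cite[Lemma~5.1]{B26}). For $Y\ge1$ we have $g(-Y)=\int_{-Y}^\infty e^{-2v^2}(\pi(Y+v))^{-1/2}dv$. The range $|v|>Y/2$ contributes $O(\sqrt Ye^{-Y^2/2})$. Elsewhere $(Y+v)^{-1/2}=Y^{-1/2}(1-\frac v{2Y}+O(v^2/Y^2))$, and the linear term integrates to zero. So $g(-Y)=(2Y)^{-1/2}(1+O(Y^{-2}))$, whence
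\begin{equation}\label{eq:gbulk}
n^{1/4}g(y)=\Bigl(1-\frac{2d}n\Bigr)^{-1/2}+O_\varepsilon\Bigl(\frac1n\Bigr)\qquad\text{for }0\le d\le(\tfrac12-\varepsilon)n .
\end{equation}

\begin{lemma}[The explicit coefficients]
\label{lem:p}
Let $J=\sqrt{2/\pi}\;n^{-1/4}g(y)$. Then $J=O(\rho^{-1/2})$ and, for fixed integers $a$ and $b$,
\[
p_{m+a}(d+b)=J+O(\rho^{-3/2}).
\]
\end{lemma}

\begin{proof}
Cauchy's formula in the variable $t=e^w$ gives
\begin{equation}\label{eq:cauchy}
p_{m+a}(d+b)=\frac1{2\pi\ii}\int h(w)\,e^{nS(w)+\xi w}\,dw,
\end{equation}
where, with principal branches and expansions at $w=0$,
\begin{align*}
S(w)&=\frac13\log\frac2{3-e^w}-\frac w6=\frac{w^2}8+O(w^3),\\
h(w)&=(1-e^w)^{-1/2}\Bigl(\frac2{3-e^w}\Bigr)^{a+5/6}e^{(b-2a-2/3)w}=(-w)^{-1/2}\bigl(1+O(w)\bigr).
\end{align*}
We may integrate along any path in the strip $|\Im w|\le\pi$ that joins a point $s-\ii\pi$ to $s+\ii\pi$ and avoids the cut $[0,\infty[$. The path may also touch $0$, where the singularity is integrable.

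\emph{The path.} Choose $\eta=\pm1$ with $\eta\xi=-|\xi|$. Let $\mathcal L$ be the union of the two rays $w=r(\eta\pm2\ii)$, $r\ge0$, oriented upwards. On $\mathcal L$ we have $\Re(\xi w)=-|\xi|r$ and $\Re(w^2/8)=-3r^2/8$. Fix an absolute constant $\delta\in\,]0,1[$ such that $\Re S(w)\le-r^2/4$ on $\mathcal L$ for $r\le\delta$. We integrate along this part of $\mathcal L$, extended by the vertical segments $w=\eta\delta+\ii\theta$, $2\delta\le|\theta|\le\pi$. On these segments $|3-e^w|$ increases with $|\theta|$, so $\Re S\le-\delta^2/4$. Moreover $h$ is bounded there and $|e^{\xi w}|\le1$. The segments therefore contribute $O(e^{-n\delta^2/4})$.

\emph{Comparison.} We compare~\eqref{eq:cauchy} with
\[
I=\frac1{2\pi\ii}\int_{\mathcal L}(-w)^{-1/2}\,e^{nw^2/8+\xi w}\,dw,
\]
in which the part $r>\delta$ is also $O(e^{-n\delta^2/4})$. For $r\le\delta$, the inequality $|e^z-e^{z'}|\le|z-z'|\max(|e^z|,|e^{z'}|)$ gives $e^{nS(w)}-e^{nw^2/8}=O(nr^3e^{-nr^2/4})$. Since $(1+nr^2)e^{-nr^2/4}=O(e^{-r\sqrt n})$, the two integrands differ by
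\[
O\bigl(r^{-1/2}(r+nr^3)\,e^{-nr^2/4-|\xi|r}\bigr)=O\bigl(r^{1/2}e^{-\rho r}\bigr).
\]
Integrating in $r$ and recalling that $\rho\le2n$, we get $p_{m+a}(d+b)=I+O(\rho^{-3/2})$. The integrand of $I$ is itself $O(r^{-1/2}e^{-\rho r})$, so $I=O(\rho^{-1/2})$.

\emph{Evaluation.} The Gaussian decay lets us move $\mathcal L$ to the line $\Re w=-1$, and the cut is not crossed. On that line $(-w)^{-1/2}=\int_0^\infty e^{sw}(\pi s)^{-1/2}ds$. By Fubini's theorem and the Gaussian integral,
\[
I=\int_0^\infty\sqrt{\frac2{\pi n}}\;e^{-2(\xi+s)^2/n}\,\frac{ds}{\sqrt{\pi s}} .
\]
Replacing $s$ by $s\sqrt n$ shows that $I=J$.
\end{proof}

\begin{lemma}[Removing the denominator]
\label{lem:q}
Let $q_m(k)=Q_{m,k}/\kappa_m$. For fixed integers $a$ and $b$, and provided that $d+b\ge1$,
\[
q_{m+a}(d+b)=J+O(\rho^{-3/2}).
\]
\end{lemma}

\begin{proof}
For $m,k\ge1$, formula~\eqref{eq:exact} can be written
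\[
p_m(k)-q_m(k)=\sum_{j=1}^{m-1}u_j\,p_j(0)\,q_{m-j}(k),\qquad u_j=\frac{\kappa_j\kappa_{m-j}}{\kappa_m}=u_{m-j}.
\]
All terms are nonnegative, so $q_m(k)\le p_m(k)\le1$. We have $u_0=\kappa_0$ and $u_{j+1}/u_j=\frac{2j+1}{2m-2j-1}$. Hence $u_j$ decreases for $j\le m/2$, and $u_j=O(m^{-j})$ for $j\le3$. The terms with $2\le j\le m-2$ thus add up to at most $2u_2+mu_3=O(m^{-2})$, and
\[
p_m(k)-q_m(k)=O\Bigl(\frac{p_{m-1}(k)+p_{m-1}(0)}m+\frac1{m^2}\Bigr).
\]
Apply this at $(m+a,d+b)$. Lemma~\ref{lem:p} gives $p_{m+a-1}(d+b)=O(\rho^{-1/2})$, and its case $d=b=0$ gives $p_{m+a-1}(0)=O(n^{-1/2})$. As $\rho\le2n$, the difference $p_{m+a}(d+b)-q_{m+a}(d+b)$ is $O(\rho^{-3/2})$, and the claim follows from Lemma~\ref{lem:p}.
\end{proof}

\subsection{Proofs of the results}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Small sizes are covered by enlarging $C$. Lemma~\ref{lem:count} with $d=0$ shows that there are $\frac12Q_{m,1}$ closed terms of size $n$. Since $\kappa_m/\kappa_{m-1}=2n-1$, the same lemma gives
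\[
\mathsf N_n(d)=\frac{q_m(d+1)}{q_m(1)},\qquad
\mathsf F_n(d)=\frac{2d}{2n-1}\cdot\frac{q_{m-1}(d-1)}{q_m(1)} .
\]
By Lemma~\ref{lem:q} and~\eqref{eq:gbulk}, both taken at $d=0$, the denominator is $q_m(1)=\sqrt{2/(\pi n)}\,(1+O(1/n))$. By Lemma~\ref{lem:q} again, $q_m(d+1)=J+O(\rho^{-3/2})$, and the same holds for $q_{m-1}(d-1)$ if $d\ge2$. Factors $1+O(1/n)$ are absorbed in this error, because $J/n=O(\rho^{-3/2})$. Therefore
\[
\mathsf N_n(d)=n^{1/4}g(y)+O(\sqrt n\,\rho^{-3/2}),\qquad
\mathsf F_n(d)=\frac dn\Bigl(n^{1/4}g(y)+O(\sqrt n\,\rho^{-3/2})\Bigr),
\]
the second estimate for $d\ge2$. The error $\sqrt n\,\rho^{-3/2}$ equals $n^{-1/4}(1+|y|)^{-3/2}$, as required. For $d\le1$ this quantity has order $1/n$, while $\mathsf F_n(d)=0$ and $\frac dn\,n^{1/4}g(y)=O(1/n)$ by~\eqref{eq:gbulk}. So the bound holds there too.

For the last assertion, divide by $n$ and by $m=\frac n3(1+\frac1n)$ respectively, and note that $g$ is bounded since $J=O(\rho^{-1/2})$. \hfill$\square$

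\paragraph{Proof of Corollary~\ref{cor:mass}.}
The values of $y$ are spaced by $n^{-1/2}$, so $\sum_d(1+|y|)^{-3/2}=O(\sqrt n)$. Summing Theorem~\ref{thm:main} gives
\[
n^{1/4}\,\mathbb P\bigl(D_n>\tfrac n2+A\sqrt n\bigr)=n^{-1/2}\sum_{d\le n:\ y>A}g(y)+O(n^{-1/2}).
\]
By~\eqref{eq:g}, $g$ decreases on $[0,\infty[$ and is at most $g(0)e^{-2y^2}$ there. The Riemann sum is therefore $\int_A^\infty g+O(n^{-1/2})$. For leaves each term is multiplied by $\frac dm=\frac32+O\bigl((1+y)/\sqrt n\bigr)$, which gives the second estimate. Finally, putting $v=y+s$ in~\eqref{eq:g},
\[
\int_0^\infty g=\frac2{\sqrt\pi}\int_0^\infty\sqrt v\,e^{-2v^2}\,dv=\frac{\Gamma(3/4)}{2^{3/4}\sqrt\pi}.
\]
Dividing each estimate by its case $A=0$ gives the conditional laws. \hfill$\square$

\section{Local limits in the bulk and limit law}
\label{sec:bulk}

\begin{corollary}
\label{cor:bulk}
Fix $\varepsilon\in\,]0,\frac12[$. If $x=d/n$ lies in $[0,\frac12-\varepsilon]$, then
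\[
\mathsf N_n(d)=\frac1{\sqrt{1-2x}}+O_\varepsilon\Bigl(\frac1n\Bigr),\qquad
\mathsf F_n(d)=\frac x{\sqrt{1-2x}}+O_\varepsilon\Bigl(\frac1n\Bigr).
\]
\end{corollary}

\begin{proof}
Here $|y|\ge\varepsilon\sqrt n$, so the error in Theorem~\ref{thm:main} is $O_\varepsilon(1/n)$. Now use~\eqref{eq:gbulk}.
\end{proof}

\begin{corollary}
\label{cor:law}
In law, $1-2D_n/n\to\Beta(\frac12,1)$ and $2K_n/n\to\Beta(2,\frac12)$. For each integer $r\ge1$,
\[
\mathbb E\bigl[(D_n/n)^r\bigr]\to\frac{r!}{(2r+1)!!},\qquad
\mathbb E\bigl[(K_n/n)^r\bigr]\to\frac{3\,(r+1)!}{(2r+3)!!}.
\]
\end{corollary}

\begin{proof}
For $0\le s<\frac12$, summing Corollary~\ref{cor:bulk} gives
\[
\mathbb P(D_n\le sn)\to\int_0^s\frac{dx}{\sqrt{1-2x}},\qquad
\mathbb P(K_n\le sn)\to\int_0^s\frac{3x\,dx}{\sqrt{1-2x}} .
\]
Both integrals tend to $1$ as $s\to\frac12$, which proves convergence to the stated laws. The variables $D_n/n$ and $K_n/n$ are bounded, so their moments converge as well. The limits are given by $\int_0^{1/2}x^r(1-2x)^{-1/2}dx=r!/(2r+1)!!$.
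\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Up to normalisation and a small correction, the mean depth profile of closed linear terms is the coefficient sequence of $(1-t)^{-1/2}(2/(3-t))^{m+1/2}$, read backwards. The two scales discovered in~\cite{B26} correspond to the two factors. The first gives the inverse square root seen in the bulk, and the second gives the position $n/2$ and the width $\sqrt n$ of the window.

Our formula follows a single marked node, so it does not determine the law of the height or the joint law of several depths, both raised in~\cite{B26}. Erasing several binders leads to terms with several free leaves. We do not know whether the level-by-level count can still be solved explicitly in that setting.

\end{document}
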